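\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Longest cycles in sparse random digraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, Lubetzky and Sudakov proved that with high probability the random
digraph $\cD(n,c/n)$ has a directed cycle missing at most
$(2+\epsilon)e^{-c}n$ vertices, where $\epsilon=\epsilon(c)\to0$ as
$c\to\infty$. Sources and sinks show that the constant $2$ cannot be lowered.
We give a short proof of this theorem, built from Hall's theorem, union bounds
and a depth-first search. The proof yields $\epsilon=O(c^2e^{-c})$, which is
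the correct order of magnitude.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns the number of vertices missed by a longest directed cycle in
a sparse random digraph. The random digraph $\cD(n,p)$ has vertex set $[n]$,
and each of the $n(n-1)$ ordered pairs of distinct vertices forms an edge with
probability $p$, independently of the others. We write $\cG(n,p)$ for its
undirected counterpart. Throughout, $p=c/n$ with $c$ fixed, and an event holds
\emph{with high probability} (w.h.p.) if its probability tends to $1$ as
$n\to\infty$.

Paths of linear length in $\cG(n,c/n)$ were found by Ajtai, Koml\'os and
Szemer\'edi~\cite{AKS} for all $c>1$, and by Fernandez de la Vega~\cite{Fd} for
larger $c$. Frieze~\cite{Frieze} showed that w.h.p.\ a longest cycle misses
$(1+o_c(1))ce^{-c}n$ vertices, where $o_c(1)\to0$ as $c\to\infty$. McDiarmid's
coupling~\cite{McDiarmid} carries this upper bound over to $\cD(n,c/n)$, but
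there it is too large by a factor of about $c/2$. The right answer was obtained
by Krivelevich, Lubetzky and Sudakov~\cite{KLS}. They remove vertices by an
iterative filtering process, which they control through a reduction to large
girth, an enumeration of witness trees and a martingale inequality. A separate
argument then verifies Hall's condition in what remains.

Later, Anastos and Frieze~\cite{AF} proved that for large $c$ the proportion of
missed vertices has a limit, and that this limit equals
$2e^{-c}+(1+o_c(1))c^2e^{-2c}$. Their proof requires a Hamiltonicity theorem
for a variant of the random $5$-in, $5$-out digraph. In the undirected model
the corresponding limit is known to exist for $c\geq20$ by work of
Anastos~\cite{Anastos}, and for all $c$ by a recent preprint of Bai, Wu and
Yan~\cite{BWY}.

Our purpose is to give a short proof of the theorem of~\cite{KLS}, in the
following form.

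\begin{maintheorem}\label{thm-1}
Fix $c>1$ and let $D\sim\cD(n,c/n)$. W.h.p.\ some directed cycle of $D$ misses
at most $(2+\epsilon)e^{-c}n$ vertices, where
$\epsilon=\epsilon(c)=O(c^2e^{-c})$ as $c\to\infty$. The constant $2$ is best
possible: w.h.p.\ $(2e^{-c}-e^{-2c}+o(1))n$ vertices have in-degree or
out-degree zero, and no directed cycle contains such a vertex.
\end{maintheorem}

We keep the overall plan of~\cite{KLS}: delete a few vertices, cover the rest
by disjoint cycles using Hall's theorem, and join these cycles with a few extra
random edges. The main change is in the choice of the deleted vertices. Instead
of removing vertices according to their degrees and then checking Hall's
condition, we remove the obstructions to Hall's condition themselves.

A minimal set violating Hall's condition forms a connected set together with
its neighbors, and it outnumbers them. These two features survive when such
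sets are glued together, which leads to the notion of a \emph{trap}, defined
below. Any violation of Hall's condition lets us enlarge a trap, so deleting a
largest trap, along with the sources and sinks, leaves a digraph that is
covered by disjoint cycles. One first moment calculation shows that traps are
small. Finally, a depth-first search that visits a whole cycle at a time joins
the cycles together.

Several ingredients come from earlier work. The connectedness of minimal Hall
violators is a standard tool for matchings in random bipartite graphs. The
estimate for traps is modeled on one in~\cite{AF} (see also~\cite{Anastos}),
where a set is grown from vertices of low degree so that a fixed proportion of
each component has no out-neighbors or no in-neighbors outside it, and
components are then bounded by a first moment calculation. The depth-first
search argument is that of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}.
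It is applied in~\cite{KLS} to an auxiliary digraph of paths, whereas we run it
on the cycles directly.

Section~\ref{sec:proof} gives the complete proof, and Section~\ref{sec:concl}
comments on the error term.

\section{Proof of main result}\label{sec:proof}

\subsection{Traps and factors}\label{sec:main}

For a set $S$ of vertices of a digraph $D$, let $N_D^+(S)$ be the set of heads
of edges with tail in $S$, and let $N_D^-(S)$ be the set of tails of edges with
head in $S$. These sets may meet $S$. The \emph{components} of a vertex set $X$
are the vertex sets of the connected components of $D[X]$, with directions
ignored. Paths and cycles are always directed, and a \emph{cycle factor} is a
family of disjoint cycles covering all vertices.

Say that $v\in X$ is \emph{trapped in $X$} if $N_D^+(v)\subseteq X$ or
$N_D^-(v)\subseteq X$. We call $X$ a \emph{trap} if
\begin{quote}
every component of $X$ has at least two vertices, and more than half of the
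vertices of each component are trapped in $X$.
\end{quote}
In particular, the empty set is a trap. For a digraph $D$ on $[n]$, let $Y(D)$
be the set of vertices with in-degree or out-degree zero, and let $X(D)$ be a
largest trap among those with at most $n/2$ vertices, with ties broken by any
fixed rule.

The first of the following two theorems, proved in Section~\ref{sec:cycles},
says that essentially only $X(D)\cup Y(D)$ has to be sacrificed. The second,
proved in Section~\ref{sec:traps}, bounds $X(D)$.

\begin{theorem}\label{thm-cycle}
Fix $c\geq100$ and $0<\eta<1/8$. Let $D\sim\cD(n,c/n)$ and
$R\sim\cD(n,\eta/n)$ be independent, and put $W=X(D)\cup Y(D)$. Then w.h.p.\
either $|W|>n/4$, or $D\cup R$ has a cycle missing at most $|W|+4\eta n$
vertices.
\end{theorem}

\begin{theorem}\label{thm-trap}
Fix $c\geq100$ and let $D\sim\cD(n,c/n)$. Then w.h.p.\
$|X(D)|\leq10^8c^2e^{-2c}n$.
\end{theorem}

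\begin{proof}[\textbf{Proof of Theorem~\ref{thm-1}}]
A given vertex lies in $Y(D)$ with probability $2(1-p)^{n-1}-(1-p)^{2n-2}$.
For two vertices, these events are independent given that no edge joins the
two, so their covariance is $O(1/n)$. By Chebyshev's inequality, w.h.p.
\begin{equation}\label{eq-Y}
|Y(D)|=(2e^{-c}-e^{-2c}+o(1))n\,.
\end{equation}

Let $c\geq101$, and set $\eta=e^{-2c}$ and $c'=c-\eta$. Take independent
digraphs $D'\sim\cD(n,c'/n)$ and $R\sim\cD(n,\eta/n)$. The edges of $D'\cup R$
appear independently with probability at most $c/n$, so we may assume that
$D'\cup R\subseteq D$. By Theorem~\ref{thm-trap} and~\eqref{eq-Y}, applied to
$D'$, w.h.p.
\[
|X(D')\cup Y(D')|\leq\big(2e^{-c'}+10^8c^2e^{-2c'}\big)n\leq n/4\,.
\]
Theorem~\ref{thm-cycle} therefore provides w.h.p.\ a cycle in $D$ for which
the number of missed vertices is at most
\[
\big(2e^{-c'}+10^8c^2e^{-2c'}+4\eta\big)n=\big(2+O(c^2e^{-c})\big)e^{-c}n\,.
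\]

For $1<c<101$ take $\epsilon(c)=e^c$. The assertion is then only that $D$ has a
cycle. This follows from Karp's theorem~\cite{Karp} that for fixed $c>1$,
w.h.p.\ $\cD(n,c/n)$ has a strongly connected component of linear size.
\end{proof}

\subsection{Long cycles outside a largest trap}\label{sec:cycles}

We begin with two deterministic lemmas, valid for any loopless digraph $D$ on
$[n]$. Write $Y=Y(D)$.

\begin{lemma}\label{lem-grow}
Let $X$ be a trap and let $H=D-(X\cup Y)$. If $S\subseteq V(H)$ is
inclusion-minimal subject to $|N_H^+(S)|<|S|$, then $X'=X\cup S\cup N_D^+(S)$
is a trap.
\end{lemma}

\begin{proof}
Let $K=S\cup N_D^+(S)$. Since $S$ is nonempty and avoids $Y$, we have
$|K|\geq2$. Moreover, $K$ has only one component. Otherwise, as each of its
components meets $S$, we could split $S$ into nonempty sets $S_1,S_2$ with
disjoint out-neighborhoods. Minimality would then give
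$|N_H^+(S)|=|N_H^+(S_1)|+|N_H^+(S_2)|\geq|S|$, a contradiction.

Thus one component of $X'$ contains $K$, and it is the union of $K\setminus X$
with some components of $X$. All the other components of $X'$ are components
of $X$. Vertices trapped in $X$ remain trapped in $X'$, so it suffices to show
that more than half of the vertices of $K\setminus X$ are trapped in $X'$.
The set $K\setminus X$ contains $S$, and all vertices of $S$ are trapped in
$X'$. So are all vertices of $K\cap Y$. Hence the untrapped vertices of
$K\setminus X$ lie in $N_H^+(S)$, and there are fewer than $|S|$ of them.
\end{proof}

\begin{lemma}\label{lem-factor}
Suppose that $D$ has an edge from $A$ to $B$ whenever $A,B$ are vertex sets,
not necessarily disjoint, of size at least $n/8$. Let $X=X(D)$, and suppose
that $|X\cup Y|\leq n/4$. Then $H=D-(X\cup Y)$ has a cycle factor.
\end{lemma}

\begin{proof}
A cycle factor amounts to a choice of distinct out-neighbors in $H$, one for
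each vertex of $H$. If there is none, then by Hall's theorem some
$A\subseteq V(H)$ has $|N_H^+(A)|<|A|$. Put $B=V(H)\setminus N_H^+(A)$. No edge
goes from $A$ to $B$, and so
\[
|N_H^-(B)|\leq|V(H)|-|A|<|B|\,.
\]
By hypothesis, one of $A,B$ has fewer than $n/8$ vertices. Reversing all edges
preserves $Y$ and the family of traps, and it interchanges the roles of $A$
and $B$. We may therefore assume that $|A|<n/8$.

Choose a minimal $S\subseteq A$ with $|N_H^+(S)|<|S|$. The trap $X'$ given by
Lemma~\ref{lem-grow} strictly contains $X$, and
\[
|X'|\leq|X\cup Y|+|S|+|N_H^+(S)|<n/4+n/8+n/8=n/2\,.
\]
This contradicts the choice of $X$.
\end{proof}

The next lemma joins the cycles of a factor.

\begin{lemma}\label{lem-join}
Fix $0<\eta<1/8$. Let $C_1,\ldots,C_t$ be given disjoint cycles covering
$N\geq3n/4$ vertices of $[n]$, where $t=o(n)$, and let $R\sim\cD(n,\eta/n)$.
Then w.h.p.\ $R\cup C_1\cup\cdots\cup C_t$ has a cycle on at least $N-4\eta n$
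vertices.
\end{lemma}

\begin{proof}
Call a subset of the $N$ covered vertices \emph{simple} if it meets each $C_i$
in a set of cyclically consecutive vertices, possibly none or all of them. By
the AM--GM inequality, the number of simple sets is at most
\[
\prod_{i=1}^t|C_i|^2\leq(n/t)^{2t}=e^{o(n)}\,.
\]
Let $k=\lceil\eta n\rceil$. The probability that $R$ has no edge from one given
set of size at least $k$ to another, disjoint from it, is at most
$(1-\eta/n)^{k^2}\leq e^{-\eta^3n}$. By a union bound, w.h.p.
\begin{equation}\label{eq-simple}
\text{$R$ has an edge from $A$ to $B$ for all disjoint simple $A,B$ with
$|A|,|B|\geq k$.}
\end{equation}

Assume~\eqref{eq-simple}. We maintain a partition of the $N$ vertices into a
set $U$ of unvisited vertices, a path $P$, and a set $Q$ of discarded vertices.
At first all of them are in $U$. To \emph{enter} a vertex $u\in U$ means to
remove the whole cycle $C_i$ through $u$ from $U$ and append it to $P$ in
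cyclic order, starting with $u$. As long as $|U|\geq k$, repeat the following
step.
\begin{itemize}
\item If $P$ is empty, enter any vertex of $U$.
\item If the last vertex of $P$ has an $R$-edge to some $u\in U$, enter $u$.
\item Otherwise, move the last vertex of $P$ to $Q$.
\end{itemize}
Vertices move only from $U$ to $P$ and from $P$ to $Q$, so the process ends.

At all times $U$ is a union of cycles $C_i$, and $R$ has no edge from $Q$ to
$U$. Each visited cycle, read in the order in which it was appended, consists
of a block of consecutive vertices of $P$ followed by vertices of $Q$, where
either part may be empty. Hence $U$, $Q$ and the vertex sets of all subpaths of
$P$ are simple. By~\eqref{eq-simple}, we have $|Q|<k$ whenever $|U|\geq k$.
The last step reduces $U$ and thus leaves $Q$ unchanged, so at the end both $U$
and $Q$ have fewer than $k$ vertices.

The final path $P$ therefore has at least $N-2(k-1)\geq2k$ vertices, for large
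$n$. By~\eqref{eq-simple}, some edge of $R$ goes from its last $k$ vertices to
its first $k$ vertices. This edge closes a cycle on at least
$N-4(k-1)\geq N-4\eta n$ vertices.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-cycle}}]
The probability that $D$ has two sets $A,B$ of size at least $n/8$ with no edge
from $A$ to $B$ is at most
\[
4^n(1-c/n)^{(n/8)(n/8-1)}=o(1)\,,
\]
since $c/64>\log4$. Next, let $L=\lceil\log\log n\rceil$. The expected number
of cycles of length at most $L$ in $D$ is at most $Lc^L=o(\sqrt n)$. By
Markov's inequality, w.h.p.\ every family of disjoint cycles in $D$ has at most
$\sqrt n+n/L=o(n)$ members.

Condition on a digraph $D$ with these two properties and with $|W|\leq n/4$.
By Lemma~\ref{lem-factor}, $D-W$ has a cycle factor, and this factor has $o(n)$
cycles. Since $R$ is independent of $D$, Lemma~\ref{lem-join} applies with
$N=n-|W|$ and completes the proof.
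\end{proof}

\subsection{Bounding the size of traps}\label{sec:traps}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-trap}}]
Consider a trap $X$ with $x$ vertices, $r$ components and $q$ trapped vertices,
where $\alpha=x/n$ satisfies $10^8c^2e^{-2c}\leq\alpha\leq1/2$. In each
component the trapped vertices form a strict majority, and so there are at
least two of them. Summing over the components gives
\begin{equation}\label{eq-counts}
x+r\leq2q\qquad\text{and}\qquad 2r\leq q\leq x\,.
\end{equation}
Also, $D[X]$ has at least $m=x-r\geq x/2$ edges.

Fix such values $x,r,q$, and let $\pi$ be the probability that a trap with
these parameters exists. There are at most $(e/\alpha)^x$ choices for $X$.
There are at most $3^x$ ways to choose its $q$ trapped vertices and to specify,
for each of them, whether its out-neighbors or its in-neighbors are confined to
$X$. This choice forbids $q(n-x)$ distinct edges between $X$ and its
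complement, and all of them are absent with probability at most
$e^{-c(1-\alpha)q}$. Independently of this, $X$ spans at least $m$ edges with
probability at most
\[
\binom{x^2}{m}p^m\leq\Big(\frac{ex^2c}{mn}\Big)^m\leq(2ec\alpha)^{x-r}\,.
\]
We multiply these bounds and use $6e^2<45$, together with the inequalities
$x\leq2q$ and $x-r\leq2q-2r$ from~\eqref{eq-counts}. This gives
\[
\pi\leq45^x\,c^{x-r}\,\alpha^{-r}\,e^{-c(1-\alpha)q}
\leq\big(2025\,c^2e^{-c(1-\alpha)}\big)^q\,(c^2\alpha)^{-r}\,.
\]

If $c^2\alpha\geq1$, then $\pi\leq(2025\,c^2e^{-c/2})^q\leq2^{-q}$, because
$\alpha\leq1/2$ and $c\geq100$. If $c^2\alpha<1$, then $e^{c\alpha}\leq2$, and
since $r\leq q/2$ we get
\[
\pi\leq\big(4050\,c\,e^{-c}\alpha^{-1/2}\big)^q\leq(4050/10^4)^q\leq2^{-q}\,.
\]
In both cases $\pi\leq2^{-x/2}=e^{-\Omega(n)}$. Summing over the at most $n^3$
triples $(x,r,q)$ shows that w.h.p.\ no trap has size between
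$10^8c^2e^{-2c}n$ and $n/2$. The theorem follows, as $|X(D)|\leq n/2$ by
definition.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Apart from sources and sinks, the cycle constructed above misses
$O(c^2e^{-2c})n$ vertices. The corresponding bound in~\cite{KLS} has $c^{10}$
in place of $c^2$, and by~\cite{AF} the exponent $2$ cannot be reduced. The
obstruction responsible for this term is a pair of vertices of out-degree one
with a common out-neighbor, or the same configuration reversed. A cycle can
contain only one vertex of such a pair. The pair and its common neighbor form
a trap for which $x+r\leq2q$ and $2r\leq q$ both hold with equality.

We made no attempt to optimize the constants $100$ and $10^8$. Since we discard
the whole of $X(D)$, although a longest cycle may use many of its vertices, the
argument does not recover the exact limit found in~\cite{AF}. It would be
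interesting to know whether a more economical treatment of traps gives a
comparably short proof of that result.

\end{document}
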